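# Lifting Bousfield localizations to coalgebras without presentability or cofibrant generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** White and Yau showed that a cofibrantly generated left Bousfield localization of a combinatorial model category lifts to locally presentable categories of coalgebras. We remove local presentability. The resulting theorem contains the known accessible case and applies to compactly generated spaces and topological spectra. We also give a necessary and sufficient condition for lifting in arbitrary model categories. Under the weak Vopěnka principle, every localization lifts to locally presentable categories of coalgebras. Finally, we give an example in ZFC where lifting fails. For the identity comonad, our results answer questions of May–Ponto and Casacuberta–Gutiérrez with full model structures, where only semi-model structures were known.

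## 1. Introduction

Let $\mathcal M$ be a model category and $\mathcal C$ a class of maps. We write $W_{\mathcal C}$ for the class of $\mathcal C$-local equivalences and $L_{\mathcal C}\mathcal M$ for the left Bousfield localization [Hi]. Local objects are fibrant by definition.

Let $K$ be a comonad on $\mathcal M$, let $\mathcal N$ be its category of coalgebras, and let $U:\mathcal N\rightleftarrows\mathcal M:R$ be the forgetful–cofree adjunction. We call $K$ *admissible* for a model structure on $\mathcal M$ if $\mathcal N$ has the left-induced model structure, whose cofibrations and weak equivalences are created by $U$.

### Previous results

Suppose that $L_{\mathcal C}\mathcal M$ exists and $K$ is admissible for $\mathcal M$. White and Yau [WY, Theorems 1.1 and 1.2] proved two things.

- $K$ is admissible for $L_{\mathcal C}\mathcal M$ if and only if a corresponding localization $L_{\mathcal C'}\mathcal N$ exists. The two model structures then agree.
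- These conditions hold if $\mathcal M$ is combinatorial, $L_{\mathcal C}\mathcal M$ is cofibrantly generated, and $\mathcal N$ is locally presentable.

Their preservation theorem [WY, Theorem 1.3] takes admissibility for $L_{\mathcal C}\mathcal M$ as a hypothesis.

The strongest earlier existence result I know is [BHKMS, Appendix A]. It allows any left adjoint between locally presentable categories, and model structures that are merely *accessible*. It rests on the left transfer theorem of [MR, BHKKRS, HKRS], in the final form of [GKR, Corollary 2.7]. All of these results require local presentability and accessible factorizations.

Outside this setting, even the existence of $L_{\mathcal C}\mathcal M$ was incompletely understood.

- May and Ponto [MP, Remark 19.5.7] asked about localizing the Hurewicz and mixed model structures on spaces at a set of maps. Carmona [Ca] obtained right semi-model structures.
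- Under Vopěnka's principle, left proper combinatorial model categories can be localized at any class [RT]. Casacuberta and Gutiérrez [CG] asked whether the strictly weaker *weak Vopěnka principle* (WVP) suffices. They obtained right semi-model structures, assuming that all objects are cofibrant.

### New results

A cocomplete category $\mathcal M$ is **tame** if it has a set of objects $\mathcal G$ and a class of maps $\mathcal E$ such that:

1. $\mathcal E$ is stable under pushout;
2. $p\in\mathcal E$ whenever $\mathcal M(G,p)$ is surjective for all $G\in\mathcal G$;
3. for each object $S$, the targets of the $\mathcal E$-maps out of $S$ form a set up to isomorphism.

Every co-wellpowered cocomplete category with a generating set is tame, with $\mathcal E$ the epimorphisms. This includes all locally presentable categories [AR, Theorem 1.58].

A functor $H:\mathcal A\to\mathcal B$ is **bounded** if each $\mathcal B(B,H-)$ is a small colimit of representable functors. In the language of [LT], $H$ has a virtual left adjoint. Right adjoints are bounded, and so are accessible functors between locally presentable categories.

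A functorial factorization is *bounded* if its middle-object functor is bounded on each undercategory $A\downarrow\mathcal M$. A *path functor* is a natural factorization $Z\to PZ\to Z\times Z$ of the diagonal which, for fibrant $Z$, is a weak equivalence followed by a fibration. Every simplicial model category has the bounded path functor $(-)^{\Delta^1}$. A *$\mathcal C$-localization functor* is a functor $L$ with $\mathcal C$-local values, together with a natural $\mathcal C$-local equivalence $Z\to LZ$.

We write $\operatorname{rlp}$ and $\operatorname{llp}$ for classes defined by right and left lifting properties.

**Theorem A.** *Let $\mathcal M$ be a tame model category and $K$ a bounded comonad. Assume one of the following.*

- *(a) $L_{\mathcal C}\mathcal M$ exists and has a bounded (trivial cofibration, fibration) factorization.*
- *(b) $\mathcal M$ has a bounded path functor and a bounded $\mathcal C$-localization functor.*

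*Then $L_{\mathcal C}\mathcal M$ exists, $\mathcal N$ is complete and cocomplete, and:*

1. *If $K$ is admissible for $\mathcal M$, then it is admissible for $L_{\mathcal C}\mathcal M$.*
2. *If $\mathcal M$ has a bounded (cofibration, trivial fibration) factorization, then $K$ is admissible for $L_{\mathcal C}\mathcal M$ if and only if $\operatorname{rlp}(U^{-1}\mathrm{Cof})\subseteq U^{-1}W_{\mathcal C}$.*

No properness is assumed. Under the hypotheses of [WY, Theorem 1.2], both $K=UR$ and the factorizations are accessible, so that theorem is a special case. Remark 3.4 covers general left adjoints. For $\mathcal C=\varnothing$, part (2) extends the left transfer theorem itself.

Let $\mathcal U$ be the category of compactly generated weak Hausdorff spaces. A *diagram category* is the category of continuous functors from a small topological category to $\mathcal U$, or its based analogue. Examples are spaces, $G$-spaces, orthogonal spectra, orthogonal $G$-spectra, and modules over an orthogonal ring spectrum. These categories are in general not locally presentable.

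**Theorem B.**

1. *Let $\mathcal M$ be a diagram category with a cofibrantly generated model structure whose cofibrations are levelwise closed embeddings. Suppose $L_{\mathcal C}\mathcal M$ exists and is cofibrantly generated. Then both conclusions of Theorem A hold for every bounded $K$. In particular, $\mathcal M^I$ has the injective model structure for every small category $I$.*
2. *The Hurewicz and mixed model structures on $\mathcal U$ have left Bousfield localizations at every set $\mathcal C$, and Theorem A(1) applies to them. In the Hurewicz case, every bounded topologically enriched comonad is admissible for $L_{\mathcal C}\mathcal U$.*

Bounded comonads include $\operatorname{Map}(G,-)$ for a topological monoid $G$, and $\Sigma^n\Omega^n$ on based spaces (Lemma 4.3).

The next theorem places no smallness condition on the localization.

**Theorem C.** *In (1) and (2), suppose that $L_{\mathcal C}\mathcal M$ exists and $K$ is admissible for $\mathcal M$. Put $\mathcal F=\operatorname{rlp}\big(U^{-1}(\mathrm{Cof}\cap W_{\mathcal C})\big)$.*

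1. *$K$ is admissible for $L_{\mathcal C}\mathcal M$ if and only if, for each map $X\to Y$ in $\mathcal N$, the category of factorizations $X\to Z\to Y$ with second map in $\mathcal F$ has a weakly initial set.*
2. *Under WVP, this holds whenever $\mathcal N$ is locally presentable.*
3. *WVP is equivalent to the following statement. For every left proper model structure $\mathcal M$ on a locally presentable category and every class $\mathcal C$, the localization $L_{\mathcal C}\mathcal M$ exists, and every accessible comonad admissible for $\mathcal M$ is admissible for $L_{\mathcal C}\mathcal M$.*

**Theorem D.** *There are a proper combinatorial stable model category $\mathcal M$, a countable set $\mathcal C$, and an exact comonad preserving weak equivalences that is admissible for $\mathcal M$ but not for $L_{\mathcal C}\mathcal M$.*

Thus the two equivalent conditions of White and Yau can fail. Boundedness of $K$ cannot be dropped from Theorem A, nor local presentability of $\mathcal N$ from Theorem C(2).

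**Conventions.** Categories are locally small. Model categories are complete and cocomplete. The initial model structures have functorial factorizations, as in [Hi], and so do those produced by Theorems A and B. In Theorems C and D, the localized factorizations are not required to be functorial.

We use the following standard consequence of the retract argument.

**Lemma 1.1.** *Let $\mathrm{Cof}$ and $W$ be retract-closed classes in a complete and cocomplete category, with $W$ satisfying two-out-of-three. Suppose $\operatorname{rlp}(\mathrm{Cof})\subseteq W$. Suppose also that, for both $\mathcal L=\mathrm{Cof}$ and $\mathcal L=\mathrm{Cof}\cap W$, every map factors as a map in $\mathcal L$ followed by one in $\operatorname{rlp}(\mathcal L)$. Then $\mathrm{Cof}$ and $W$ define a model structure.*

## 2. Bounded functors

Let $\mathcal A$ be cocomplete and $\mathcal S$ a small full subcategory. Call $P:\mathcal A\to\mathrm{Set}$ *$\mathcal S$-determined* if
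$$\operatorname*{colim}_{(A\to Z)\in\mathcal S/Z}PA\longrightarrow PZ$$
is bijective for all $Z$. This says that $P$ is left Kan extended from $\mathcal S$. Equivalently, $P$ is a small colimit of functors represented by objects of $\mathcal S$. The property therefore persists when $\mathcal S$ is enlarged.

If $\mathcal S$ is closed under finite colimits, then $\mathcal S/Z$ is filtered and the property amounts to two conditions.

- **(S1)** Every element of $PZ$ comes from $PA$ for some $A\to Z$ in $\mathcal S/Z$.
- **(S2)** Two elements of $PA$ with the same image in $PZ$ are identified by some map $A\to A'$ in $\mathcal S/Z$.

**Lemma 2.1.** *Among functors between cocomplete categories, the bounded ones include the constant functors and are closed under composition and finite pointwise limits. A functor $H$ into $A\downarrow\mathcal M$ is bounded if its composite to $\mathcal M$ is.*

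*Proof.* Set-valued functors determined by some $\mathcal S$ are closed under small colimits, which gives closure under composition. They are closed under finite limits, since these commute with filtered colimits. They include the constant functors, since the initial object represents the terminal functor. Finally, $(A\downarrow\mathcal M)(D,H-)$ is the pullback of $\mathcal M(D,H-)\to\mathcal M(A,H-)\leftarrow 1$. ∎

The next lemma replaces the limit theorem for accessible categories. It does not require the functors to preserve any colimits or monomorphisms.

**Lemma 2.2.** *Let $H,H'$ be bounded endofunctors of a cocomplete category $\mathcal A$. Let $a_Z,b_Z:Z\to H'Z$ be maps natural in the $H$-coalgebra $(Z,c:Z\to HZ)$. Let $\mathcal V$ be the category of $H$-coalgebras with $a_Z=b_Z$.*

*Every set of objects of $\mathcal A$ lies in a small full subcategory $\mathcal S$ with the following property. Each map $A\to Z$ with $A\in\mathcal S$ and $(Z,c)\in\mathcal V$ factors through a morphism $(D,d)\to(Z,c)$ of $\mathcal V$ with $D\in\mathcal S$.*

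*Proof.* Enlarge the given set in $\omega_1$ steps. At each step, adjoin colimits of countable diagrams and objects determining $\mathcal A(A,H-)$ and $\mathcal A(A,H'-)$, for all $A$ already present. The union $\mathcal S$ is closed under countable colimits, and both functors are $\mathcal S$-determined for every $A\in\mathcal S$. Call an $H$-coalgebra *small* if its underlying object is in $\mathcal S$.

*Claim.* Let $A_0\to Z$ be a coalgebra map with $A_0$ small, factored in $\mathcal A$ as $A_0\to A_1\to Z$ with $A_1\in\mathcal S$. Then $A_1\to Z$ factors through a small coalgebra $A_\infty$ such that $A_0\to A_\infty$ and $A_\infty\to Z$ are coalgebra maps.

We construct objects $u_n:A_n\to Z$ and maps $t_n:A_n\to A_{n+1}$ of $\mathcal S/Z$, together with maps $c_n:A_n\to HA_{n+1}$, such that
$$H(u_{n+1})c_n=cu_n,\qquad c_{n+1}t_n=H(t_{n+1})c_n .$$
Let $c_0$ be the structure map of $A_0$ followed by $H(t_0)$.

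Given $c_n$, (S1) and filteredness provide $t:A_{n+1}\to D$ in $\mathcal S/Z$ and $d:A_{n+1}\to HD$ lifting $cu_{n+1}$. The maps $dt_n$ and $H(t)c_n$ both lift $cu_n$. By (S2), they are identified by $H(w)$ for some $w:D\to A_{n+2}$ in $\mathcal S/Z$. Put $t_{n+1}=wt$ and $c_{n+1}=H(w)d$.

Let $A_\infty=\operatorname{colim}A_n$. The maps $A_n\to HA_{n+1}\to HA_\infty$ are compatible and define the required coalgebra structure. This proves the claim.

Apply the claim with $A_0$ initial and $A_1=A$. It factors $A\to Z$ through a small coalgebra $D_0$ over $Z$.

Given $D_n$, the maps $a_{D_n}$ and $b_{D_n}$ agree in $H'Z$, because $a_Z=b_Z$. By (S2) and the claim, they agree in $H'D_{n+1}$ for some map $D_n\to D_{n+1}$ of small coalgebras over $Z$. The coalgebra $D=\operatorname{colim}D_n$ is small. By naturality, $a_D$ and $b_D$ agree on every $D_n$, so $D\in\mathcal V$. ∎

## 3. Proof of Theorem A

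A **test** on $\mathcal M$ consists of functors $E,B:\mathcal M^{\to}\to\mathcal M$, bounded on each $A\downarrow\mathcal M$, and a commutative square natural in $i:A\to Z$:
$$
\begin{array}{ccc}
A&\xrightarrow{\ \lambda\ }&E(i)\\
{\scriptstyle i}\big\downarrow&&\big\downarrow{\scriptstyle r_i}\\
Z&\xrightarrow{\ \eta\ }&B(i).
\end{array}
$$
A *solution* for $i$ is a diagonal filler $s:Z\to E(i)$. The test is a *test for $(\mathcal L,\mathcal W)$* if every $r_i$ lies in $\operatorname{rlp}(\mathcal L)$ and every map admitting a solution lies in $\mathcal W$.

A bounded factorization for a weak factorization system with left class $\mathcal L$ gives a test for $(\mathcal L,\mathcal L)$. Take $B(i)=Z$ and $\eta=1$; a solution exhibits $i$ as a retract of $\lambda$.

The idea of obtaining factorizations from universal maps equipped with a lift comes from [GKR, §2]. The covering argument below is that of the special adjoint functor theorem, applied to coalgebras as in [Ba].

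**Proposition 3.1.** *Let $\mathcal M$ be complete and tame, and let $K$ be bounded. Then $\mathcal N$ is complete. Given a test for $(\mathcal L,\mathcal W)$, every map of $\mathcal N$ factors functorially as a map in $U^{-1}\mathcal W$ followed by one in $\operatorname{rlp}(U^{-1}\mathcal L)$.*

*Proof.* Fix $X\in\mathcal N$ and put $\mathcal A=UX\downarrow\mathcal M$. Let $\mathcal V$ be the category of pairs $(i,s)$, where $i:X\to Z$ is in $\mathcal N$ and $s$ is a solution for $Ui$. Morphisms are maps under $X$ commuting with the solutions. The forgetful functors $\mathcal V\to X\downarrow\mathcal N\to\mathcal A$ create colimits.

*Step 1: Lemma 2.2 applies to $\mathcal V$.* The coaction of $X$ makes $K$ a comonad on $\mathcal A$, with counit $\varepsilon$ and comultiplication $\delta$. The functors $E$ and $B$ also lift to $\mathcal A$. By Lemma 2.1,
$$H=K\times E,\qquad H'=\mathrm{Id}\times K^2\times B$$
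are bounded. The category $\mathcal V$ consists of the $H$-coalgebras $(Z,(\rho,s))$ satisfying
$$(\varepsilon\rho,\ \delta\rho,\ rs)=(1,\ K(\rho)\rho,\ \eta).$$
Choose $\mathcal S$ as in Lemma 2.2, containing $UX\amalg G$ for all $G\in\mathcal G$.

*Step 2: every colimit-preserving functor $\Phi$ out of $\mathcal V$ has a right adjoint.* We need a terminal object in each comma category $\Phi\downarrow Y$. This category is cocomplete, so by Freyd's theorem a weakly terminal set suffices.

The objects of $\Phi\downarrow Y$ with underlying object in $\mathcal S$ form a set. Let $S$ be their coproduct. Given $Z\in\Phi\downarrow Y$, let $T$ be the coproduct of the sources of all morphisms from these objects to $Z$. There are maps $S\leftarrow T\to Z$.

By Step 1, every map $G\to Z$ in $\mathcal M$ with $G\in\mathcal G$ lifts to $T$. Hence $T\to Z$ lies in $\mathcal E$, and so does its pushout $S\to S\amalg_TZ$. Up to isomorphism, the underlying object of $S\amalg_TZ$ therefore lies in a set independent of $Z$. Each object of $\mathcal M$ underlies only a set of objects of $\Phi\downarrow Y$. Since $Z$ maps to $S\amalg_TZ$, we have a weakly terminal set.

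For $X$ initial and the trivial test $E(i)=B(i)=Z$, we have $\mathcal V=\mathcal N$. Taking $\Phi$ to be the diagonal $\mathcal N\to\mathcal N^I$ shows that $\mathcal N$ is complete.

*Step 3: the factorization.* Given $f:X\to Y$, apply Step 2 to $\mathcal V\to X\downarrow\mathcal N$. We obtain a factorization $X\xrightarrow{i}Z\xrightarrow{p}Y$ with a solution $s$ for $Ui$, terminal among such data. In particular $Ui\in\mathcal W$.

Consider a lifting problem of $j\in U^{-1}\mathcal L$ against $p$. Let $g:Z\to Z_1$ be the resulting pushout of $j$, a map over $Y$. The square
$$
\begin{array}{ccc}
UZ&\xrightarrow{\ E(1,Ug)\,s\ }&E(U(gi))\\
{\scriptstyle Ug}\big\downarrow&&\big\downarrow{\scriptstyle r}\\
UZ_1&\xrightarrow{\ \eta\ }&B(U(gi))
\end{array}
$$
commutes by naturality. It has a filler $s_1$, since $Ug$ is a pushout of a map in $\mathcal L$. Then $s_1$ is a solution for $U(gi)$, and $g$ is a morphism of $\mathcal V$ over $Y$. Terminality gives a retraction of $g$ over $Y$, which solves the lifting problem.

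*Step 4: functoriality.* Let $(u,v):f\to f'$ be a square, with $u:X\to X'$. The map $X'\to X'\amalg_XZ$ has a unique solution compatible with $s$: it is $\lambda$ on $UX'$ and is induced by $s$ on $UZ$. By terminality for $f'$, there is exactly one map $Z\to Z'$ compatible with $u$, $v$ and the solutions. Uniqueness gives functoriality. ∎

**Theorem 3.2.** *Let $\mathcal M$ be a tame model category with a test for $(\mathrm{Cof}\cap W_{\mathcal C},W_{\mathcal C})$, and let $K$ be bounded. Then $L_{\mathcal C}\mathcal M$ exists and Theorem A(1) holds. If there is also a test for $(\mathrm{Cof},\mathrm{Cof})$, then the equivalence in Theorem A(2) holds.*

*Proof.* Put $\mathcal I=U^{-1}\mathrm{Cof}$ and $W=U^{-1}W_{\mathcal C}$. Suppose that $\mathcal N$ has $(\mathcal I,\operatorname{rlp}\mathcal I)$ factorizations and that $\operatorname{rlp}\mathcal I\subseteq W$.

By Proposition 3.1, any map factors as $pw$ with $w\in W$ and $p\in\operatorname{rlp}(\mathcal I\cap W)$. Write $w=qj$ with $j\in\mathcal I$ and $q\in\operatorname{rlp}\mathcal I$. Then $j\in\mathcal I\cap W$ and $pq\in\operatorname{rlp}(\mathcal I\cap W)$. Lemma 1.1 gives the model structure.

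Both suppositions hold when $K$ is admissible for $\mathcal M$. This proves (1), and the case $K=\mathrm{Id}$ constructs $L_{\mathcal C}\mathcal M$. Given a test for $(\mathrm{Cof},\mathrm{Cof})$, the first supposition follows from Proposition 3.1. The second is clearly necessary for admissibility. This proves (2). ∎

It remains to construct tests. The following lemma is essentially due to Stanculescu [St]; see also [Ca].

**Lemma 3.3.** *If $\mathcal M$ has a $\mathcal C$-localization functor $(L,\eta)$, then every fibration $p:P\to Q$ between $\mathcal C$-local objects lies in $\operatorname{rlp}(\mathrm{Cof}\cap W_{\mathcal C})$.*

*Proof.* Let $j:A\to A'$ be in $\mathrm{Cof}\cap W_{\mathcal C}$, and let $a:A\to P$ and $b:A'\to Q$ satisfy $pa=bj$. The maps $Lj$, $\eta_P$ and $\eta_Q$ are local equivalences between local objects. Hence they are weak equivalences [Hi, Theorem 3.2.13].

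Factor $Lp$ as a weak equivalence $w:LP\to P'$ followed by a fibration $p':P'\to LQ$. Factor $LA\to P'\times_{LQ}LA'$ in the same way, through an object $D$. Then $D\to LA'$ is a trivial fibration, so $\eta_{A'}$ lifts to a map $A'\to D$ under $A$. Projecting to $P'$ gives $c:A'\to P'$ with
$$cj=w\eta_Pa,\qquad p'c=\eta_Qb.$$

Put $P''=Q\times_{LQ}P'$. The map $P''\to P'$ is a pullback, along a fibration, of a weak equivalence between fibrant objects. It is therefore a weak equivalence, and so is $(p,w\eta_P):P\to P''$.

In the model category of objects under $A$ and over $Q$, the object $A'$ is cofibrant and $P\to P''$ is a weak equivalence between fibrant objects. Since $(b,c)$ maps $A'$ to $P''$, there is a map $A'\to P$ in this category. It is the required lift. ∎

*Proof of Theorem A.* Bounded factorizations give tests. By Proposition 3.1 and Theorem 3.2, it suffices to construct a test for $(\mathrm{Cof}\cap W_{\mathcal C},W_{\mathcal C})$ in case (b). For $i:A\to Z$, put
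$$B(i)=LZ,\qquad E(i)=LA\times_{LZ}P(LZ).$$
Let $r_i$ be evaluation at the free endpoint, and let $\lambda$ be $A\to LA\to E(i)$. Lemma 2.1 gives boundedness.

The map $LA\to E(i)$ is a weak equivalence and $r_i$ is a fibration. Thus $E(i)$ is local, and Lemma 3.3 applies to $r_i$. If $s$ is a solution, then $si=\lambda$ and $r_is=\eta$ lie in $W_{\mathcal C}$. By two-out-of-six, $i\in W_{\mathcal C}$. ∎

**Remark 3.4.** Theorem A also holds for any bounded left adjoint $U:\mathcal N\to\mathcal M$ with $\mathcal N$ complete and tame. By adjunction, a test for $(\mathcal L,\mathcal W)$ gives a test $i\mapsto\big(RE(Ui)\to RB(Ui)\big)$ for $(U^{-1}\mathcal L,U^{-1}\mathcal W)$. It is bounded by Lemma 2.1. Apply Proposition 3.1 to the identity comonad of $\mathcal N$, and argue as in Theorem 3.2.

## 4. Topological examples

A *subspace* in $\mathcal U$ carries the compactly generated refinement of the subspace topology. A function into it from a space of $\mathcal U$ is continuous exactly when it is continuous into the ambient space. We use two standard facts [Ho, §2.4], [Str].

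- **(U1)** Pushouts along closed embeddings, and colimits of well-ordered chains of closed embeddings, are computed as in all topological spaces. They again give closed embeddings.
- **(U2)** Quotient maps are stable under pullback.

For (U2), note that $q\times1$ is a quotient map by cartesian closedness. A pullback of $q$ is the restriction of $q\times 1$ over a closed graph.

Let $\mathcal M$ be a diagram category. The *points* of an object are the points of all its levels. A *subobject* is a subdiagram consisting of subspaces, and an *embedding* is an isomorphism onto a subobject. In $A\downarrow\mathcal M$, subobjects contain the image of $A$. Cardinal bounds below are infinite and at least the size of the indexing category.

The category $\mathcal M$ is tame. Take for $\mathcal G$ the free diagrams on one point, and for $\mathcal E$ the levelwise surjections. Note that $\mathcal M^\to$ is again a diagram category.

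Call a functor $H$ from a diagram category, or one of its undercategories, to a diagram category **tight** if:

- $H$ preserves embeddings; and
- for some $\kappa$, every point of every $HZ$ lies in $HZ_0$ for a subobject $Z_0\subseteq Z$ with at most $\kappa$ points.

**Lemma 4.1.** *Tight functors are bounded.*

*Proof.* Fix $D$ in the target, and let $\mu\ge\kappa$ bound its number of points. Let $\mathcal S$ be a skeleton of the objects with at most $\mu$ points.

The image of a map $D\to HZ$ lies in $HZ_0$, where $Z_0$ is a union of at most $\mu$ subobjects with at most $\kappa$ points each. The map factors through the embedding $HZ_0\to HZ$. This is (S1).

For (S2), factor a map $A\to Z$ through its image $Z_0$, and use that $HZ_0\to HZ$ is injective. ∎

**Lemma 4.2.** *Let $J$ be a set of levelwise closed embeddings. Quillen's small object argument for $J$ gives a functorial factorization whose middle functor $E:\mathcal M^\to\to\mathcal M$ is tight. Consequently the factorization is bounded, and so is $Z\mapsto E(Z\to *)$.*

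*Proof.* For $f:A\to Z$, write $E_\alpha f$ for the stages, with $E_0f=A$. The next stage attaches one cell $C_\sigma\to D_\sigma$ for each square $\sigma$ from a member of $J$ to $E_\alpha f\to Z$. By (U1), the construction gives a factorization at any stage whose cofinality is infinite and exceeds the sizes of all sources in $J$.

Let $f_0\to f$ be an embedding. We show by induction that $E_\alpha f_0\to E_\alpha f$ is an embedding.

At a successor stage, the cells for $f_0$ form a subset of those for $f$. So $E_{\alpha+1}f_0\to E_{\alpha+1}f$ is injective. Work at one level, and let $V$ be its image, regarded as a subspace. Pull back the quotient map
$$E_\alpha f\sqcup\bigsqcup_\sigma D_\sigma\longrightarrow E_{\alpha+1}f$$
to $V$. By (U2), the result is a quotient map onto $V$. Its source is the disjoint union of $E_\alpha f_0$, the $D_\sigma$ for cells belonging to $f_0$, and a subspace of $C_\sigma$ for each other cell.

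These last subspaces map continuously to $E_\alpha f_0$, by induction. The quotient map therefore factors through the continuous bijection $E_{\alpha+1}f_0\to V$, which must be a homeomorphism. At a limit stage, use the same argument with $\bigsqcup_{\beta<\alpha}E_\beta f\to E_\alpha f$.

Now let $\kappa$ bound the sizes of the targets in $J$. We show by induction that each point of $E_\alpha f$ comes from a subobject $f_0$ with at most $\kappa$ points. For a point of a cell $\sigma$ attached to $E_\beta f$, choose such a subobject for each point in the image of $C_\sigma$. Take their union, and add the image of $D_\sigma$ in $Z$. This gives $f_0$ with at most $\kappa$ points, and $\sigma$ is a cell for $f_0$ because $E_\beta f_0\to E_\beta f$ is an embedding.

So $E$ is tight. Its restrictions to $A\downarrow\mathcal M$ and to the maps $Z\to *$ are then tight too, and Lemma 4.1 applies. ∎

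*Proof of Theorem B(1).* By Lemma 4.2, hypothesis (a) and the hypothesis of Theorem A(2) both hold.

Suppose in addition that $K$ has a left adjoint $T$ preserving cofibrations. Then $K$ is bounded, and $U$ has a left adjoint $F$ with $UF=T$. Thus $F(\mathrm{Cof})\subseteq U^{-1}\mathrm{Cof}$. By adjunction, $U$ sends $\operatorname{rlp}(U^{-1}\mathrm{Cof})$ to trivial fibrations, so $K$ is admissible.

This applies to the comonadic restriction $\mathcal M^I\to\mathcal M^{\operatorname{ob}I}$, for which $T$ is given by coproducts. The result is the injective model structure. ∎

*Proof of Theorem B(2).* For the two model structures, see [MP, Chapter 17] and [BR]. In both, all objects are fibrant and $(-)^{[0,1]}$ is a bounded path functor. We construct bounded localization functors, so that Theorem A(b) applies.

The mixed structure has the same weak equivalences and fibrant objects as Quillen's. It therefore has the same local objects and local equivalences. The localization of Quillen's structure is cofibrantly generated [Hi, Theorem 4.1.1]. By Lemma 4.2 it has a bounded fibrant replacement functor, which serves as $L$.

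The Hurewicz structure is simplicial, and all objects are cofibrant. Replace the members of $\mathcal C$ by cofibrations. Let $J$ consist of their pushout-products with the maps $|\partial\Delta^n|\to|\Delta^n|$. These are cofibrations, hence closed embeddings.

A space $T$ is local exactly when $T\to *$ lies in $\operatorname{rlp}(J)$. For local $T$, the simplicial mapping space functor $\operatorname{Map}(-,T)$ sends $J$, and hence all relative $J$-cell complexes, to trivial Kan fibrations. So $Z\mapsto E(Z\to *)$ is a localization functor. It is bounded by Lemma 4.2.

For the last assertion, we construct a test for the Hurewicz cofibrations. Put
$$B(i)=Z\cup_A(A\times[0,1]),\qquad E(i)=B(i)^{[0,1]},$$
with $r_i$ evaluation at $0$ and the evident maps $\lambda$ and $\eta$. For fixed $A$, the functor $B$ attaches one cell along a closed embedding. It is tight by the successor step in Lemma 4.2. Hence $B$ and $E$ are bounded.

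Cofibrations lift against $r_i$ by definition. A solution is a retraction of $Z\times[0,1]$ onto the mapping cylinder, so it makes $i$ a cofibration. Thus this is a test for $(\mathrm{Cof},\mathrm{Cof})$.

Let $K$ be enriched, and let $p:Z\to Y$ lie in $\operatorname{rlp}(U^{-1}\mathrm{Cof})$. Lifting against $\varnothing\to Y$ gives a section $s$. The enrichment makes $Z\amalg Z\to Z\times[0,1]\to Z$ a diagram of coalgebras. Lifting against its first map gives $sp\simeq1$. So $Up$ is a homotopy equivalence, and Theorem 3.2 applies. ∎

We record one more source of bounded comonads.

**Lemma 4.3.** *For every based space $B$, the functor $B\wedge-$ is bounded. Hence $\Sigma^n\Omega^n$ is bounded.*

*Proof.* Fix $A$, and put $\mu=2^{2^{|A|+\aleph_0}}$. We first show that every quotient map $q:Q\to A$ restricts to a quotient map on a subspace with at most $\mu$ points.

For each nonclosed $S\subseteq A$, choose a compact Hausdorff space $T$ and $g:T\to Q$ with $(qg)^{-1}S$ not closed. Then $S\cap qg(T)$ is not closed in $A$. Let $T'\subseteq T$ be the closure of a set of at most $|A|$ points mapping onto $qg(T)$. Since $T$ is Hausdorff, $|T'|\le\mu$. The preimage of $S$ in $T'$ is not closed, since otherwise its image $S\cap qg(T)$ would be closed in the weak Hausdorff space $A$. The union of all the sets $g(T')$, together with one point from each fibre of $q$, is the required subspace.

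Given $A\to B\wedge Z$, apply this to the pullback of $B\times Z\to B\wedge Z$, which is a quotient map by (U2). Call the resulting subspace $Q_0$. Let $Z_0$ be its image in $Z$, together with the base point. Since $B\wedge Z_0\to B\wedge Z$ is injective, $Q_0\to B\wedge Z_0$ descends to $A$. This proves (S1). The same injectivity proves (S2), as in Lemma 4.1. ∎

## 5. Arbitrary localizations

Let $\mathcal N$ now be any model category. Let $W$ be a retract-closed class that contains the weak equivalences and satisfies two-out-of-three. Put $\mathcal L=\mathrm{Cof}\cap W$ and $\mathcal F=\operatorname{rlp}(\mathcal L)$.

**Lemma 5.1.** *Suppose $\mathcal L$ is stable under pushout. Let $p:P\to Q$ be a fibration and $q:Q\to Y$ a map. If $q$ and $qp$ lie in $\mathcal F$, then so does $p$.*

*Proof.* Let $j:A\to B$ be in $\mathcal L$, and suppose $pa=bj$. Since $qp\in\mathcal F$, there is $h:B\to P$ with $hj=a$ and $qph=qb$.

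Factor the fold map as a cofibration $B\amalg_AB\to\mathrm{Cyl}$ followed by a weak equivalence. The inclusion $B\to B\amalg_AB$ lies in $\mathcal L$. By two-out-of-three, so does $B\amalg_AB\to\mathrm{Cyl}$. Hence $(ph,b)$ extends to a homotopy $\mathrm{Cyl}\to Q$ over $Y$.

Lift this homotopy through $p$, starting at $h$. Its other end solves the lifting problem. ∎

**Theorem 5.2.** *The classes $\mathrm{Cof}$ and $W$ define a model structure if and only if:*

- *(i) $\mathcal L=\operatorname{llp}(\mathcal F)$; and*
- *(ii) for each $f:X\to Y$, the category $\mathcal R_f$ of factorizations of $f$ with second map in $\mathcal F$ has a weakly initial set.*

*Under WVP, condition (ii) is automatic when $\mathcal N$ is locally presentable.*

*Proof.* Both conditions are necessary. For (ii), an $(\mathcal L,\mathcal F)$ factorization is weakly initial by lifting.

Assume (i) and (ii). Let $\mathcal D$ be the model category of all factorizations of $f$, and $\mathcal D_\infty$ its underlying $\infty$-category. We use two facts.

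- $\mathcal D_\infty$ is locally small and complete. The functor $\mathcal D\to\mathcal D_\infty$ preserves products of fibrant objects, and pullbacks of fibrant objects along fibrations [Ci, Chapter 7].
- A locally small complete $\infty$-category with a weakly initial set has an initial object [NRS, §2.3].

The objects of $\mathcal R_f$ are fibrant in $\mathcal D$. This subcategory is closed under products and under passage to the source of a trivial fibration. In particular it is closed under cofibrant replacement. So every cospan in $\mathcal D_\infty$ between objects of $\mathcal R_f$ is represented by a cospan $P_1\to P_0\leftarrow P_2$ in $\mathcal R_f$.

By Brown's factorization lemma, $P_1\to P_0$ is a section of a trivial fibration followed by a fibration. We may therefore assume that it is a fibration. By (i) and Lemma 5.1 it lies in $\mathcal F$, so $P_1\times_{P_0}P_2\in\mathcal R_f$.

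The full subcategory of $\mathcal D_\infty$ spanned by $\mathcal R_f$ is thus closed under products and pullbacks, hence complete. By (ii) it has an initial object. Represent it by a cofibrant $Z\in\mathcal R_f$.

Consider a lifting problem of $X\to Z$ against $p\in\mathcal F$. Pulling $p$ back to $Z$ gives a fibration $Z'\to Z$ in $\mathcal D$ with $Z'\in\mathcal R_f$. Since $Z$ is initial, this fibration has a section up to homotopy. Since $Z$ is cofibrant, homotopy lifting gives a strict section in $\mathcal D$. This solves the lifting problem. By (i), $X\to Z$ lies in $\mathcal L$, and Lemma 1.1 applies.

For the last assertion, WVP is equivalent to the semi-weak Vopěnka principle [Wi]. The latter implies that every product-closed full subcategory of a locally presentable category is weakly reflective [CG, Proposition 2.1, after Adámek and Rosický]. If $\mathcal N$ is locally presentable, so is $\mathcal D$. A weak reflection of its initial object is weakly initial in $\mathcal R_f$. ∎

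**Lemma 5.3.** *If $\mathcal M$ is left proper, then condition (i) holds for $W=W_{\mathcal C}$, for every class $\mathcal C$.*

*Proof.* The class $\mathcal L$ is stable under pushout [Hi, Proposition 3.2.10]. For a cofibration $j:A\to B$, choose a cofibrant approximation $\tilde\jmath:\tilde A\to\tilde B$ that is a cofibration. For a local object $T$, choose a simplicial resolution $T_\bullet$ with $T_0=T$. Then
$$\pi:\mathcal M(\tilde B,T_\bullet)\to\mathcal M(\tilde A,T_\bullet)$$
is a Kan fibration modelling $\operatorname{map}(j,T)$.

If $j\in\mathcal L$, then $\pi$ is a trivial fibration, hence surjective on vertices. So $T\to *$ has the right lifting property for $\tilde\jmath$. By left properness it has that property for $j$ [Hi, Proposition 13.2.1]. By Lemma 5.1, all fibrations between local objects lie in $\mathcal F$.

Conversely, let $j\in\operatorname{llp}(\mathcal F)$. It is a cofibration. If $T$ is a local object under $A$, then $T_\bullet$ is also a resolution in $A\downarrow\mathcal M$. Its matching maps are fibrations between local objects. Lifting $j$ against them shows that $(A\downarrow\mathcal M)(B,T_\bullet)$ is a contractible Kan complex.

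By left properness, restriction $A\downarrow\mathcal M\to\tilde A\downarrow\mathcal M$ is a right Quillen equivalence [Re, §2]. It preserves all weak equivalences and sends $B$ to an object weakly equivalent to $\tilde B$. So $\operatorname{map}_{\tilde A\downarrow\mathcal M}(\tilde B,T)$ is contractible for every local $T$ under $\tilde A$. These spaces are the fibres of $\pi$. Hence $j\in W_{\mathcal C}$. ∎

*Proof of Theorem C.* Apply Theorem 5.2 to the coalgebra category, with $W=U^{-1}W_{\mathcal C}$. By adjunction, $\mathcal L$ is the class of maps with the left lifting property for all $Rp$, where $p$ is a fibration of $L_{\mathcal C}\mathcal M$. So (i) holds, and (1) and (2) follow.

For (3), assume WVP. Theorem 5.2 and Lemma 5.3 construct $L_{\mathcal C}\mathcal M$. The coalgebras for an accessible comonad form a locally presentable category [CR, Proposition A.1], so (2) applies.

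Conversely, take $\mathcal M$ to be simplicial sets. The statement in (3) then gives a localization at every class of maps in the homotopy category of simplicial sets. This implies WVP by the main theorem of [CG]. ∎

I do not know whether WVP is necessary for Theorem C(2) alone, where $L_{\mathcal C}\mathcal M$ is assumed to exist.

## 6. Proof of Theorem D

Let $k=\mathbb F_2$. Let $F$ be the double dual functor on vector spaces, applied degreewise to unbounded chain complexes. It is exact, so it commutes with homology.

Let $\mathcal M$ be the category of chain maps $u:B\to A$. Its cofibrations are the objectwise injections, and its weak equivalences are the objectwise quasi-isomorphisms. This model category is proper, combinatorial and stable. Define
$$K(B\xrightarrow{u}A)=\big(B\oplus FA\xrightarrow{(u,0)}A\big).$$
The counit is the projection, and the comultiplication is $(b,x)\mapsto(b,x,x)$. This comonad is exact and preserves weak equivalences. A coalgebra is a pair of chain maps $u:B\to A$ and $v:B\to FA$. Equivalently, it is a map $B\to GA$, where $G=\mathrm{Id}\oplus F$.

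**$K$ is admissible for $\mathcal M$.** Colimits in $\mathcal N$ are objectwise. The limit of a diagram $(B_i,A_i)$ has
$$A=\lim A_i,\qquad B=\lim B_i\times_{\lim GA_i}GA.$$

Use either weak factorization system of chain complexes to factor $(B,A)\to(B',A')$. First factor $A\to\bar A\to A'$, and then factor
$$B\to\bar B\to B'\times_{GA'}G\bar A.$$
The left factor is objectwise in the left class. The right factor has the right lifting property for all such maps: lift first in the $A$-coordinate, then in the $B$-coordinate.

Since $G$ preserves trivial fibrations, the right factor for the (cofibration, trivial fibration) system is an objectwise quasi-isomorphism. By the retract argument, so is every map in $\operatorname{rlp}(U^{-1}\mathrm{Cof})$. Lemma 1.1 gives the left-induced structure.

**The localization.** Let $\mathcal C$ consist of the maps $0\to(k[n]\xrightarrow{1}k[n])$ for $n\in\mathbb Z$. Then $L_{\mathcal C}\mathcal M$ exists and is combinatorial.

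A fibrant object is local exactly when $B$ is acyclic. Equivalently, it is weakly equivalent to some $(0\to A')$. Derived maps from $(B\xrightarrow{u}A)$ to $(0\to A')$ are derived maps $\operatorname{cone}(u)\to A'$. So the map from $0$ to an object is a local equivalence exactly when $u$ is a quasi-isomorphism.

**$K$ is not admissible for $L_{\mathcal C}\mathcal M$.** Suppose it is. Let $Y$ be the coalgebra with $B=k$ in degree zero and $A=0$. Factor $0\to Y$ as a local trivial cofibration $0\to Z$ followed by a local fibration.

The map $u_Z$ identifies $H_0B_Z$ with $H_0A_Z$. Call this vector space $Q$. The maps $Z\to Y$ and $v_Z$ give a linear map $Q\to k\oplus FQ$.

Let $(t,c):V\to k\oplus FV$ be any coalgebra for the endofunctor $k\oplus F(-)$ of vector spaces. It defines $\hat V\in\mathcal N$ with $B=A=V$, $u=1$ and $v=c$. The functional $t$ defines a map $\hat V\to Y$. Since $0\to\hat V$ is a local trivial cofibration, this map lifts to $Z$. On $H_0$, the lift is a morphism $V\to Q$ of $(k\oplus F)$-coalgebras.

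Thus $Q$ is weakly terminal in the cocomplete category of $(k\oplus F)$-coalgebras. By Freyd's theorem this category has a terminal object $T$. By Lambek's lemma the structure map of $T$ is invertible, so
$$T\cong k\oplus T^{**}.$$
For finite-dimensional $T$, this is impossible by counting dimensions. For infinite-dimensional $T$, we have $|T^{**}|\ge2^{|T|}>|T|$. This contradiction proves the theorem. ∎
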